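\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}

\begin{document}
\title[Optimal ellipticity in Alexandrov's uniqueness theorem]{Optimal ellipticity conditions in Alexandrov's uniqueness theorem for convex surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find, in three regularity classes, the optimal integrability condition on the ellipticity ratio under which Alexandrov's uniqueness theorem holds for convex bodies in $\R^3$. This extends a theorem of Guan-Wang-Zhang, and improves a theorem of G\'alvez-Mira even for smooth surfaces. We also show that uniqueness fails in $\R^{n+1}$ for every $n\ge3$, already for the mean curvature of analytic hypersurfaces.
\end{abstract}

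\maketitle

We determine how far the ellipticity may degenerate in the following classical theorem and in its extensions to nonsmooth convex bodies.

\begin{thm}[Alexandrov \cite{Al56}]\label{classical}
Let $f(y_1,y_2)$ be a $C^1$ function with $f_{y_1}f_{y_2}>0$. A closed $C^2$ surface in $\R^3$ with principal curvatures $\kappa_1\ge\kappa_2>0$ is determined, up to a translation, by $f(\kappa_1,\kappa_2)$ as a function of the outer normal.
\end{thm}

The analytic case goes back to \cite{Al39}. The smoothness was lowered by Pogorelov and by Hartman-Wintner, and the $C^2$ case follows from the work of Han-Nadirashvili-Yuan \cite{HNY}; see \cite{GWZ} for the history. Guan-Wang-Zhang \cite{GWZ} extended the theorem to convex bodies whose spherical Hessians are nonsingular measures, assuming uniform ellipticity. The examples of Martinez-Maure \cite{MM} and Panina \cite{Pa} show that some control of the ellipticity is needed, and Remark 8 of \cite{GWZ} asks how much. The best answer known to us is that of G\'alvez-Mira \cite{GM}: for $C^2$ solutions it suffices that the ellipticity ratio be locally integrable on a suitable open subset of $\Sp^2$. This does not cover the bodies of \cite{GWZ}, and it does not decide whether $L^1$ is the right class. We shall see that the answer depends on the regularity.

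Functions on the sphere are always extended to be positively homogeneous of degree one. The spherical Hessian $W_u=(u_{ij}+u\delta_{ij})$ is then the restriction of $D^2u$ to the tangent plane. If $u$ is a support function, $W_u$ is a Radon measure, and we write $W_u(x)$ for the density of its absolutely continuous part. We call a continuous nondecreasing function $\ell:[1,\infty)\to[1,\infty)$ a \emph{gauge} if $\ell(t^2)\le C\ell(t)$. A gauge grows at most like a power of $\log t$. The relevant condition will be
\begin{equation}\label{div}
\int_1^\infty\frac{dt}{t\,\ell(t)}=\infty .
\end{equation}
For instance, the gauge $\log^\gamma(e+t)$, $\gamma\ge0$, satisfies \eqref{div} exactly when $\gamma\le1$.

\begin{thm}\label{main}
Let $\Omega_1,\Omega_2\subset\R^3$ be convex bodies with support functions $u^1,u^2$, such that the measure $W_{u^1}-W_{u^2}$ is nonsingular. Suppose that for almost every $x\in\Sp^2$,
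\[
F(x,W_{u^1}(x))=F(x,W_{u^2}(x)),
\]
where $F(x,\cdot)$ is Lipschitz and its (generalized) gradient satisfies
\[
0<\lambda(x)I\le\Big(\frac{\partial F}{\partial W_{ij}}\Big)\le\Lambda(x)I
\]
on the segment joining $W_{u^1}(x)$ to $W_{u^2}(x)$. Set $K=\Lambda/\lambda$, and let $\ell$ be a gauge satisfying \eqref{div}. Then $\Omega_1$ is a translate of $\Omega_2$ in each of the following cases:
\begin{enumerate}
\item[(a)] $\exp(K/\ell(K))\in L^1(\Sp^2)$;
\item[(b)] $K\in L^1(\Sp^2)$, and the surface area measures of $\Omega_1$ and $\Omega_2$ have the same singular part;
\item[(c)] $K/\ell(K)\in L^1(\Sp^2)$, and $W_{u^1}-W_{u^2}\in L^2(\Sp^2)$.
\end{enumerate}
\end{thm}

The main theorem of \cite{GWZ} is the part of (a) in which $K$ is constant and both Hessians are nonsingular. Here the bodies may have edges and faces. The hypotheses on singular parts hold for any pair of translates, and some hypothesis of this kind is needed, since $W_u(x)=0$ almost everywhere for every polytope. None of the three conditions on $K$ can be weakened.

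\begin{thm}\label{sharp}
Let $\ell$ be a gauge. In each of the following cases there are two convex bodies which are not translates, and a function $F(x,W)$ linear in $W$, satisfying the hypotheses in the first two sentences of Theorem \ref{main}.
\begin{enumerate}
\item[(a)] If \eqref{div} fails: with $W_{u^1},W_{u^2}$ nonsingular and $\exp(K/\ell(K))\in L^1$.
\item[(b)] If $\ell$ is unbounded: with $W_{u^1},W_{u^2}$ and both surface area measures nonsingular, and $K/\ell(K)\in L^1$.
\item[(c)] If \eqref{div} fails: with both boundaries $C^\infty$ and positively curved, and $K/\ell(K)\in L^1$.
\end{enumerate}
\end{thm}

Thus, for smooth surfaces, $K/\log^\gamma(e+K)\in L^1$ forces uniqueness if and only if $\gamma\le1$.

The dimension cannot be raised either. It is known that the underlying linear statement fails in $\R^4$ \cite{HNY}. On the other hand, uniqueness holds in all dimensions for the elementary symmetric functions of the principal radii, and for certain combinations of them \cite{CM}. For existence results with prescribed symmetric functions of the principal curvatures see \cite{GG}. To our knowledge the following is new.

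\begin{thm}\label{higher}
For every $n\ge3$ there are two closed real analytic hypersurfaces in $\R^{n+1}$ with positive principal curvatures, which have the same mean curvature at points with the same outer normal and are not translates of each other.
\end{thm}

\medskip

In the setting of Theorem \ref{main}, put $u=u^1-u^2$. The mean value theorem gives
\begin{equation}\label{lin}
F^{ij}(x)(W_u)_{ij}(x)=0,\qquad \lambda(x)I\le (F^{ij}(x))\le\Lambda(x)I
\end{equation}
almost everywhere. Given $K=\Lambda/\lambda$, such coefficients exist at $x$ if and only if either $W_u(x)=0$, or the eigenvalues of $W_u(x)$ have opposite signs and the ratio of their moduli lies in $[1/K,K]$. In particular
\begin{equation}\label{dist}
|W_u|^2\le-2K\det W_u ,
\end{equation}
and this is all we use of the equation.

By a \emph{chart} we mean an affine plane $P\subset\R^3\setminus\{0\}$. For $h=u|_P$, the forms $D^2h$ and $W_u$ both represent the form induced by $D^2u(X)$ on $\R^3/\R X$. So \eqref{dist} gives, locally in $P$,
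\begin{equation}\label{chart}
|D^2h|^2\le CKJ,\qquad J:=-\det D^2h .
\end{equation}
A continuous function $h$ on a planar open set is \emph{saddle} if, for every affine $l$ and every relatively compact open subset $D$, the maximum and the minimum of $h-l$ over $\bar D$ are attained on $\partial D$. We call $u$ saddle if it is saddle in every chart. For $u\in C^2(\Sp^2)$ this means $\det W_u\le0$. Theorem \ref{main} will follow from the next result.

\begin{thm}\label{linear}
Let $\mathcal O\subset\Sp^2$ be a connected open set which meets at least one of any four pairwise disjoint closed great semicircles. Let $u$ be a Lipschitz saddle function on $\Sp^2$, of class $C^1$ in a neighborhood of $\Sp^2\setminus\mathcal O$. Suppose that \eqref{dist} holds almost everywhere in $\mathcal O$, with $K\geq 1$, and that either
\begin{enumerate}
\item[(i)] $u\in W^{2,1}_{loc}(\mathcal O)$ and $K\in L^1_{loc}(\mathcal O)$, or
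\item[(ii)] $u\in W^{2,p}_{loc}(\mathcal O)$ for some $p>1$, and $K/\ell(K)\in L^1_{loc}(\mathcal O)$ for a gauge satisfying \eqref{div}.
\end{enumerate}
Then $u$ is linear.
\end{thm}

One may take $\mathcal O=\Sp^2$. The theorem of G\'alvez-Mira \cite[Theorem 1.3]{GM} is the case $u\in C^2(\Sp^2)$, $K\in L^1_{loc}(\mathcal O)$, and the condition on $\mathcal O$ is theirs. We also obtain the theorem of \cite{HNY}, in which $K$ is bounded, under the optimal hypothesis.

\begin{cor}\label{W22}
If $u\in W^{2,2}(\Sp^2)$ solves \eqref{lin}, and $K/\ell(K)\in L^1(\Sp^2)$ for a gauge satisfying \eqref{div}, then $u$ is linear.
\end{cor}

Like the proofs in \cite{Al39,HNY,GWZ,GM}, ours looks at the supporting planes of the gradient image of $u$. The semicircles come from ideas of Pogorelov and Panina, and were established for $C^2$ functions in \cite{GM}; see \cite{GLZ} for a recent application. The factorization theorem of Iwaniec-\v Sver\'ak \cite{IS}, used in \cite{GM}, is not available under our hypotheses. We replace it by a logarithmic estimate in the spirit of Manfredi-Villamor \cite{MV}. Divergence conditions like \eqref{div} are familiar for mappings of finite distortion: case (a) of Theorem \ref{main} parallels \cite{KKMOZ}, and case (c) parallels the theorem of Hencl-Koskela \cite{HK} on quasi-light mappings. The new ingredient is the following convexity property. It yields both the semicircles and the estimate, and it needs no second derivatives in the interior.

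\begin{lem}\label{convex}
Let $h(y,z)$ be Lipschitz and saddle near a rectangle $I\times[a,b]$. For $\varepsilon\in\R$ set
\[
N_\varepsilon(y)=\int_a^b\big(\varepsilon-h_z(y,z)\big)_+\,dz .
\]
\begin{enumerate}
\item[(i)] If $h_z\ge\mu>\varepsilon$ near the sides $z=a$ and $z=b$, then $N_\varepsilon$ is convex.
\item[(ii)] If $h(\cdot,a),h(\cdot,b)\in W^{2,1}(I)$ and $B''=|h_{yy}(\cdot,a)|+|h_{yy}(\cdot,b)|$, then $N_\varepsilon+B$ is convex.
\end{enumerate}
\end{lem}

\begin{proof}
Put $g=h-\varepsilon z$. Suppose that the maximum of $g(y_0,\cdot)$ over an interval $[c,d]$ exceeds both end values. Then $M(y)=\max_{[c,d]}g(y,\cdot)$ is convex near $y_0$. Indeed, otherwise there are $y_1<y_2$ near $y_0$ and an affine $l(y)$ such that $\max_{[y_1,y_2]}(M-l)$ exceeds the values at $y_1$ and $y_2$. Then $g-l$ violates the saddle property on $[y_1,y_2]\times[c,d]$. In the same way, interior minima are concave in $y$.

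Now $N_\varepsilon(y)$ is the negative variation of $g(y,\cdot)$. It is the increasing limit of the continuous functions
\[
N^k(y)=\max\Big\{\sum_{i=1}^k\big(g(y,s_i)-g(y,t_i)\big):\ a\le s_1\le t_1\le\dots\le s_k\le t_k\le b\Big\}.
\]
Fix $y_0$, and realize $N^k(y_0)$ with as few pairs as possible. Then $g(y_0,s_i)>g(y_0,t_i)$ and $g(y_0,t_i)<g(y_0,s_{i+1})$, since otherwise a pair could be dropped or two pairs merged. Between each two consecutive marked points, choose a point where $g(y_0,\cdot)$ takes a strictly intermediate value. These points cut $[a,b]$ into intervals, each containing one marked point. By maximality, $s_i$ maximizes and $t_i$ minimizes $g(y_0,\cdot)$ on its interval.

The first paragraph applies to all these intervals, with two possible exceptions. The maximum on the first interval may be attained at $a$, and the minimum on the last at $b$. In these cases we move the marked point to $a$ or $b$ and keep it there. It follows that near $y_0$,
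\[
N^k\ge(\text{a convex function})+\sigma_1g(\cdot,a)-\sigma_2g(\cdot,b),\qquad\sigma_1,\sigma_2\in\{0,1\},
\]
with equality at $y_0$. (If $N^k(y_0)=0$, use $N^k\geq0$.) In case (i), $\sigma_1=\sigma_2=0$, and we set $B=0$. In both cases $N^k+B$ is continuous and has a local supporting line at every point, so it is convex. Let $k\to\infty$.
\end{proof}

We shall use that a function in $W^{2,1}_{loc}(\R^2)$ has a second order Taylor expansion at almost every point, with its weak derivatives as coefficients. This follows from the Calder\'on-Zygmund theorem \cite[\S3.4]{Zi} and the embedding $W^{2,1}\subset C^0$ in the plane. Below, a \emph{cutoff} is a function $\eta=\zeta(y)\chi(z)$, where $\zeta,\chi$ are smooth bump functions with values in $[0,1]$, and $\chi$ rises to $1$ and falls back with $\chi'\ne0$ where $0<\chi<1$.

\begin{lem}\label{cacc}
Let $h\in W^{2,1}_{loc}$ be Lipschitz and saddle on a planar open set, with $J=-\det D^2h\ge0$. Suppose that $h_{zz}\ne0$ almost everywhere on $\{J>0\}$, and put $v=h_z$. Let $\omega\ge0$ be a bounded Borel function on $\R$ with compact support, and $\bar\omega(s)=\int_s^\infty\omega$. Then for every cutoff $\eta$ supported in the open set,
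\begin{equation}\label{caccineq}
\int\eta^2\,\omega(v)\,J\le4\int\eta\,|\nabla\eta|\,\bar\omega(v)\,|D^2h| .
\end{equation}
\end{lem}

\begin{proof}
Almost every choice of $a<b$ is allowed in Lemma \ref{convex}(ii); fix one. For almost every $y$, the function $v(y,\cdot)$ is absolutely continuous, and $h$ has a second order expansion at almost every point of $\{y\}\times[a,b]$. By the area formula on this segment, for almost every $\varepsilon$ the equation $v(y,z)=\varepsilon$ has finitely many solutions $z_i\in[a,b]$. They are interior, and at each of them $h$ has a second order expansion with $h_{zz}\ne0$.

With $g=h-\varepsilon z$, the number $N_\varepsilon(y)$ is the alternating sum of the values $g(y,z_i)$, maxima being counted positively. One adds $g(y,a)$ if $v(y,a)<\varepsilon$, and $-g(y,b)$ if $v(y,b)<\varepsilon$. For small $\tau$, we bound $N_\varepsilon(y+\tau)$ from below by the same sum at the points $z_i-\tau h_{yz}/h_{zz}$. The second derivative in $\tau$ of the $i$-th term is $J/|h_{zz}|$. Hence, for almost every $(\varepsilon,y)$,
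\[
N_\varepsilon''(y)\ge\sum_i\frac{J}{|h_{zz}|}(y,z_i)-\sum_{c=a,b}\mathbf 1_{\{v(y,c)<\varepsilon\}}|h_{yy}(y,c)| .
\]
By Lemma \ref{convex}(ii), the singular part of the measure $N_\varepsilon''$ is nonnegative. So the inequality also holds in the sense of distributions in $y$.

Multiply by $\zeta(y)^2\omega(\varepsilon)$ and integrate. We have $\int\omega N_\varepsilon\,d\varepsilon=\int_a^bG(v)\,dz$ with $G'=-\bar\omega$. The area formula and one integration by parts give
\[
\int_{a<z<b}\zeta^2\omega(v)J\le\int_{a<z<b}|(\zeta^2)'|\,\bar\omega(v)|h_{yz}|+\sum_{c=a,b}\int_{z=c}\zeta^2\,\bar\omega(v)|h_{yy}|\,dy .
\]
Take $(a,b)=\{\chi^2>t\}$ and integrate over $0<t<1$ to obtain \eqref{caccineq}.
\end{proof}

The next lemma takes the place of the strong maximum principle. \emph{Vertical} means parallel to the $z$-axis.

\begin{lem}\label{smp}
Let $h$ be as in Lemma \ref{cacc}, with $v=h_z\ge0$. Suppose that \eqref{chart} holds, and that $h$ and $K$ satisfy (i) or (ii) of Theorem \ref{linear}. Then in a small square around any point, one of two mutually exclusive alternatives holds:
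\begin{enumerate}
\item[($\alpha$)] $v=0$ almost everywhere;
\item[($\beta$)] $v$ is continuous and positive along almost every vertical segment, and $h$ is not constant on any vertical segment.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume $v\le1/2$. In case (i) take $\ell\equiv1$. For $0<s\le1$ set
\[
\rho(s)=\frac1{\ell(1/s)},\qquad T(s)=-\int_s^1\rho(r)\frac{dr}r .
\]
By \eqref{div}, $T(0+)=-\infty$. Splitting the integral at $\sqrt s$ shows that $\int_s^1\rho(r)r^{-2}dr\le C\rho(s)/s$. For $0<\delta<1/2$ put
\[
V=v+\delta,\qquad\Theta=\frac{\rho(V)J}{V^2},\qquad\Xi=\frac{\rho(V)|D^2h|}{V}.
\]
Apply Lemma \ref{cacc} with $\omega(\varepsilon)=\rho(\varepsilon+\delta)(\varepsilon+\delta)^{-2}\mathbf 1_{[0,1/2]}(\varepsilon)$. This gives
\begin{equation}\label{theta}
\int\eta^2\Theta\le C\int\eta|\nabla\eta|\,\Xi<\infty .
\end{equation}

We claim that $\Xi\le f_1\sqrt\Theta+f_2$, with $f_1\in L^2_{loc}$ and $f_2\in L^1_{loc}$ independent of $\delta$. By \eqref{chart}, $\Xi\le C(\rho(V)K)^{1/2}\sqrt\Theta$, which settles case (i). In case (ii) let $A=2p/(p-1)$. Where $K\le V^{-A}$ we have $\ell(K)\le C\ell(1/V)$, so $f_1=C(K/\ell(K))^{1/2}$ works. Elsewhere $\Xi\le K^{1/A}|D^2h|=:f_2$. This is locally integrable by H\"older's inequality, because $\sqrt K\le CK/\ell(K)$.

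By the claim, \eqref{theta} and the Cauchy-Schwarz inequality, $\int\eta^2\Theta$ and then $\int\eta\,\Xi$ are bounded independently of $\delta$. Since $|\nabla T(V)|\le\Xi$, the gradients of $T(v+\delta)$ are bounded in $L^1$ of a small square.

If ($\alpha$) fails there, Poincar\'e's inequality shows that $T(v+\delta)$ is bounded in $W^{1,1}$ of the square. By Fatou's lemma, on almost every vertical segment it is bounded in $W^{1,1}$, hence uniformly, along a sequence $\delta\to0$. So $v$ is positive on that segment. If $h$ were constant on some vertical segment, the trace of $v$ on it would vanish. The trace of $T(v+\delta)$ would then be $T(\delta)\to-\infty$, contrary to the trace inequality.
\end{proof}

\medskip

\begin{proof}[\bf Proof of Theorem \ref{linear}.]
Suppose that $u$ is not linear. Let $\mathcal C\subset\R^3$ be the closed convex hull of the gradients of $u$ at its points of differentiability. Set
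\[
m(\xi)=\min_{p\in\mathcal C}\langle p,\xi\rangle=\operatorname{ess\,inf}\partial_\xi u .
\]

The set $\mathcal C$ has interior points. Otherwise, after subtracting a linear function, $u$ is constant in some direction $e$. Then $\det W_u=0$, so $u$ is linear on $\mathcal O$ by \eqref{dist}, and hence $u\in C^1(\Sp^2)$. But then $u(X)=\lim_{t\to\infty}u(X+te)=\langle\nabla u(e),X\rangle$.

Call $\xi\in\Sp^2$ \emph{generic} if $u$ is differentiable at $\pm\xi$, the minimum $m(\xi)$ is attained at a single point $p(\xi)\in\mathcal C$, and $D^2u(X)(\xi,\xi)\ne0$ for almost every $X\in\mathcal O$ with $W_u(X)\neq0$. Almost every $\xi$ is generic; for the last condition use Fubini's theorem. We always have $u(\xi)\ge m(\xi)$ and $-u(-\xi)\ge m(\xi)$. Call a generic $\xi$ \emph{good} if both inequalities are strict.

\smallskip
\emph{Step 1. If $\xi$ is good, there is a closed semicircle $\Gamma_\xi$ near which $u$ is $C^1$ and on which $\nabla u=p(\xi)$. Moreover, either $\Gamma_\xi\cap\mathcal O=\emptyset$, or $\nabla u\equiv p(\xi)$ in $\mathcal O$.}

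Normalize so that $p(\xi)=0$ and $\xi=e_3$. Write $X=(Y,z)$ and $v=u_z$. Then $\operatorname{ess\,inf}v=0$, and $\nabla u=0$ at each point of differentiability where $v=0$. Euler's identity $zv=u-Y\cdot\nabla_Yu$ shows that $v$ tends to $u(e_3)>0$ and to $-u(-e_3)>0$ at the two poles. So $v\ge\mu>0$ for $|z|\ge R|Y|$, with suitable $\mu$ and $R$. For $0<\varepsilon<\mu$ consider
\[
N_\varepsilon(Y)=\int_\R\big(\varepsilon-v(Y,z)\big)_+\,dz,\qquad Y\in\R^2 .
\]
This function is nonnegative, homogeneous of degree one, and not identically zero. By Lemma \ref{convex}(i) it is convex on every line missing the origin, hence on $\R^2$. The convex cones $\{N_\varepsilon=0\}\ne\R^2$ increase as $\varepsilon$ decreases, so they all lie in one closed half-plane. Let $H$ be the complementary open half-plane. Then
\begin{equation}\label{half}
\operatorname*{ess\,inf}_z v(Y,z)=0\qquad\text{for every }Y\in H .
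\end{equation}

Apply Lemma \ref{smp} in the vertical charts. As $\mathcal O\setminus\{\pm e_3\}$ is connected, the same alternative holds throughout this set. In case ($\alpha$), $\nabla u\equiv0$ in $\mathcal O$ and $u\in C^1(\Sp^2)$; put $Z=\{\nabla u=0\}$. In case ($\beta$), put $Z=\{\nabla u=0\}\setminus\mathcal O$. In both cases $Z$ is a closed subset of $\Sp^2$ which misses the poles, and $u=0$ on $Z$. We identify $Z$ with the cone over it.

For almost every $Y\in H$ the function $v(Y,\cdot)$ is continuous. By \eqref{half} it has a zero, and this zero lies in $Z$. By compactness, every vertical line over $H$ meets $Z$. The zeros of the monotone function $u(Y,\cdot)$ form an interval. If this interval is not a point, then $v=0$ on it, and in case ($\beta$) it misses $\mathcal O$. Therefore
\begin{equation}\label{zeros}
Y\in H,\quad u(Y,z)=0\quad\Longrightarrow\quad(Y,z)\in Z .
\end{equation}

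We claim that the open cone $U_-=\{Y\in H,\ u<0\}$ is convex. By homogeneity and monotonicity, it suffices to test segments whose endpoints have linearly independent projections. Suppose that such a segment has its ends in $U_-$ but leaves $U_-$. Raising it slightly, we get a segment with ends in $U_-$ which passes strictly above a zero $X_*$ of $u$. On the vertical chart containing it, take affine coordinates $(y,z')$ with $\partial_{z'}=\partial_z$ in which the segment is $[0,1]\times\{0\}$. For small $\varepsilon>0$, consider $f=u-\varepsilon z'$ on
\[
S=\{0\le y\le1,\ z'\le0,\ u\le0\}.
\]
Then $f\to-\infty$ as $z'\to-\infty$, $f\le0$ at the points of $S$ with $z'=0$ or $y\in\{0,1\}$, and $f(X_*)>0$. At a zero of $u$ in $S$ we have $\nabla u=0$ by \eqref{zeros}, so moving downward stays in $S$ and increases $f$. Thus the maximum set of $f$ on $S$ is a compact subset of the open set $\{0<y<1,\ z'<0,\ u<0\}$. This contradicts the saddle property and proves the claim.

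In the same way $U_+=\{Y\in H,\ u>0\}$ is convex. A plane through the origin separates $U_-$ from $U_+$. It is not vertical, since both cones project onto $H$. The half of this plane over $H$ consists of zeros of $u$, so its closure meets $\Sp^2$ in a closed semicircle contained in $Z$.

\smallskip
\emph{Step 2. Every generic direction is good.}

Let $\xi$ be generic with $u(\xi)=m(\xi)$, and normalize as before. Then $\nabla u(e_3)=0$, so $u(X)\le\lim_{t\to\infty}u(X+te_3)=0$. In other words $u\le\langle p(\xi),\cdot\rangle$. Similarly, $-u(-\xi)=m(\xi)$ implies $u\ge\langle p(\xi),\cdot\rangle$.

Suppose that $u\le\langle p,\cdot\rangle$ for some $p$, and that some $\xi'$ is good. At the endpoints $\pm e$ of $\Gamma_{\xi'}$ we have $u(e)+u(-e)=0$. So $u-\langle p,\cdot\rangle$ attains its maximum $0$ at $e$, and $p=\nabla u(e)=p(\xi')$. This contradicts $u(\xi')>m(\xi')$. A linear lower bound is excluded in the same way.

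Hence either all generic directions are good, or none is. Assume the latter. A nonlinear $u$ cannot have linear bounds on both sides, so either $u(\xi)=m(\xi)$ for all $\xi$, or $u(\xi)=-m(-\xi)$ for all $\xi$. If $q$ is an interior point of $\mathcal C$, then $u-\langle q,\cdot\rangle$ tends to $-\infty$, or to $+\infty$, at infinity in any chart. This is impossible for a saddle function.

\smallskip
\emph{Step 3.} The points $p(\xi)$, with $\xi$ generic, have closed convex hull $\mathcal C$. So there are at least four of them, and the corresponding semicircles are pairwise disjoint. One of these meets $\mathcal O$. By Step 1, $u\in C^1(\Sp^2)$ and $\nabla u$ is constant on $\overline{\mathcal O}$. Hence another of the semicircles, $\Gamma$, is disjoint from $\overline{\mathcal O}$.

In suitable coordinates $\Gamma=\{(\cos t,\sin t,0):0\le t\le\pi\}$. It misses the axis spanned by $(1,0,1)$, and the height along this axis is strictly monotone on $\Gamma$. Small rotations about the axis therefore produce four pairwise disjoint semicircles missing $\mathcal O$. This is a contradiction.
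\end{proof}

\medskip

To apply Theorem \ref{linear}, we must pass from an almost everywhere inequality to the saddle property. This is a variant of the Alexandrov-Bakelman-Pucci argument.

\begin{lem}\label{abp}
Let $u\in W^{2,1}(\Sp^2)$ with $\det W_u\le0$ almost everywhere. Then $u$ is saddle if either
\begin{enumerate}
\item[(i)] $\liminf_{t\to\infty}t\int_{\{|W_u|>t\}}|W_u|=0$, as is the case when $W_u\in L^2$; or
\item[(ii)] $u=u^1-u^2$ for two convex bodies whose surface area measures have the same singular part.
\end{enumerate}
\end{lem}

\begin{proof}
Otherwise, after changing the sign and subtracting a linear function, we have $\min_{\bar D}h<\min_{\partial D}h$ in some chart. Let $\mathcal B$ be a small closed disc of slopes $p$ centered at $0$, and let $E$ be the set of all minimum points in $\bar D$ of the functions $h-p\cdot x$, $p\in\mathcal B$. Then $E$ is a compact subset of $D$. Almost everywhere on $E$ we have $D^2h\ge0$, and so $\det D^2h=0$.

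(i) Fix $r_0<\operatorname{dist}(E,\partial D)$. For $x\in E$ and $r\le r_0$, let $a(x,r)$ be the mean of $|D^2h|$ over $B_r(x)$. By the Sobolev-Poincar\'e inequality, $h$ differs on $B_r(x)$ from an affine function by at most $Cr^2a(x,r)$. So the slopes belonging to points of $E\cap B_{r/2}(x)$ lie in a disc of radius $Cr\,a(x,r)$.

Let $E_t$ be the set of $x\in E$ with $a(x,r)\le t$ for all $r\le r_0$. On $E_t$ the slope is a locally Lipschitz function, with approximate differential $D^2h$ almost everywhere. Its image is therefore a null set. For $x\in E\setminus E_t$, take the largest $r\le r_0$ with $a(x,r)\ge t$. If $t$ is large, then $10r<r_0$ and $a(x,10r)<t$. By Vitali's lemma there are disjoint such discs $B_i$ whose fivefold enlargements cover $E\setminus E_t$. Thus
\[
|\mathcal B|\le Ct^2\sum_i|B_i|\le Ct\int_{D\cap\{|D^2h|>t/2\}}|D^2h| ,
\]
which contradicts (i).

(ii) Write $h=h^1-h^2$ with $h^1,h^2$ the convex restrictions of the support functions. The Monge-Amp\`ere measure $\mathcal M(h^l)$ is the surface area measure of the corresponding body, read in the chart, times a smooth positive factor independent of $l$. Let
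\[
\gamma(x)=\max_{p\in\mathcal B}\Big(p\cdot x+\min_{x'\in\bar D}\big(h(x')-p\cdot x'\big)\Big).
\]
Then $\gamma$ is convex, $\mathcal M(\gamma)(E)\ge|\mathcal B|$, and $\gamma+h^2\le h^1$ in $D$ with equality on $E$. Hence, on $E$,
\[
\mathcal M(h^1)\ge\mathcal M(\gamma+h^2)\ge\mathcal M(\gamma)+\mathcal M(h^2).
\]
So $\mathcal M(\gamma)$ is absolutely continuous on $E$. Its density $\det D^2\gamma$ vanishes there, since $0\le D^2\gamma\le D^2h$ almost everywhere on $E$. This is a contradiction.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{W22}.]
A planar map $f\in W^{1,2}_{loc}$ with $|Df|^2\le K\det Df$ and $K<\infty$ almost everywhere is continuous (Gol'dshtein-Vodop'yanov; see \cite[Chapter 2]{HKb}). Applying this to $(h_y,-h_z)$ gives $u\in C^1(\Sp^2)$. Now use Lemma \ref{abp}(i) and Theorem \ref{linear}(ii).
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}.]
The function $u=u^1-u^2$ is Lipschitz, belongs to $W^{2,1}(\Sp^2)$, and satisfies \eqref{dist}. Cases (b) and (c) follow at once from Lemma \ref{abp} and Theorem \ref{linear} with $\mathcal O=\Sp^2$. In case (a) we have $K\in L^1$, so it remains only to verify condition (i) of Lemma \ref{abp}.

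As in \cite{GWZ}, we compare with the sum of the two bodies. We have $|\det W_u|\le\det W_{u^1+u^2}$ almost everywhere, and the integral of the right side is at most the surface area of $\Omega_1+\Omega_2$. So $\det W_u\in L^1$.

Put $w=|W_u|$ and $\psi(t)=\ell(\log t)\log t$, and consider the set $\{w>e\}$. Where $K/\ell(K)\ge3\log w$, we have $w^3\le\exp(K/\ell(K))$. Elsewhere $K\le C\log^2w$, so $\ell(K)\le C\ell(\log w)$ and $K\le C\psi(w)$; there $w^2/\psi(w)\le C|\det W_u|$. Thus $w^2/\psi(w)$ is integrable on $\{w>e\}$, and
\[
\int_e^\infty\Big(t\int_{\{w>t\}}w\Big)\frac{dt}{t\,\psi(t)}=\int_{\{w>e\}}w\int_e^w\frac{dt}{\psi(t)}\le C\int_{\{w>e\}}\frac{w^2}{\psi(w)}<\infty .
\]
By \eqref{div}, $\int_e^\infty dt/(t\psi(t))=\infty$. Condition (i) follows.
\end{proof}

\bigskip

We turn to the examples. By the observation following \eqref{lin}, it suffices to control the signs and the ratio of the eigenvalues of $W_u$.

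\begin{proof}[\bf Proof of Theorem \ref{sharp}(a).]
The bodies will be rotationally symmetric and symmetric about the equator. Let $\theta\in(0,\pi/2]$ be the distance from the nearer pole, and put
\[
s=1-\log\sin\theta,\qquad K=s\,\ell(s),\qquad r(\theta)=\exp\int_\theta^{\pi/2}\frac{\cot\theta'}{K(\theta')}\,d\theta' .
\]
Then $\exp(K/\ell(K))\le e/\sin\theta\in L^1(\Sp^2)$, and $r(0)<\infty$ because \eqref{div} fails. The function $a=r/(K\sin\theta)$ is integrable on $(0,\pi/2)$, and $r'=-a\cos\theta$.

The convex body of revolution whose meridian has radius of curvature $a(\theta)$, and which has no flat face, has principal radii $a$ and $(r(0)-r)/\sin\theta$. The horizontal disc of radius $r(0)$ has principal radii $0$ and $r(0)/\sin\theta$. Add the unit ball to each, and call the results $\Omega_2$ and $\Omega_1$. The support functions are locally $C^{1,1}$ away from the poles. The Hessian of a convex function of two variables does not charge points, so both Hessians are nonsingular. The eigenvalues of $W_u$ are $-a$ and $r/\sin\theta=Ka$.
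\end{proof}

For parts (b) and (c) we follow Panina's strategy \cite{Pa} of smoothing a piecewise linear saddle function whose edges are shorter than $\pi$. We need an explicit function, and a smoothing with control of $K$.

\begin{lem}\label{PL}
There are a nonlinear, continuous, piecewise linear function $u_0$ on $\Sp^2$, whose creases form a finite geodesic graph, and a smooth positive function $w$ near this graph, with the following properties.
\begin{enumerate}
\item[(i)] Near each point of the graph, up to sign and the addition of a linear function, $u_0$ is one of
\[
|a|,\qquad|a|-|b|,\qquad g_0+|g_0|\ \text{ with }\ g_0=a-\tfrac12|b| ,
\]
where $a,b$ are independent linear functions vanishing at the point.
\item[(ii)] $W_w$ is negative definite at each vertex, and negative in the direction of the edge along each edge.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a small $s>0$. In the plane $z=1$, let $R(x,y)=(-y,x)$ and
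\[
o=(0,0),\qquad P=(s,1),\qquad Q=\frac{3\,(2-s,\,2+s)}{8-s^2}.
\]
Draw the segments $[o,Q]$, $[Q,P]$, $[P,RQ]$, the ray from $P$ in the direction $(1,0)$, and their images under the powers of $R$. They cut the plane into four quadrilaterals and four unbounded cells. Let $u_0=(2x+sy)/3$ on the quadrilateral with vertices $o,Q,P,RQ$. Let $u_0=x+y-1$ on the unbounded cell with vertices $P,Q,R^{-1}P$. Extend by $u_0\circ R=-u_0$. All adjacent formulas give the values $c,s,-c$ at $Q,P,RQ$, where $c=(4+s^2)/(8-s^2)$. The formulas $x+y-1$ and $x-y+1$ agree on the ray from $P$. So $u_0$ is continuous.

Near $o$ we have $u_0(\xi Q+\eta RQ)=c(|\xi|-|\eta|)$, which is the second model. For $s=0$, the three edges at $Q$ have directions $(-1,-1),(-3,1),(1,-3)$, and those at $P$ have directions $(3,-1),(-3,-1),(1,0)$. Each triple lies in an open half-plane, and this persists for small $s$. At such a vertex, subtract the linear function of the cell with the reflex angle. What remains has the form $\pm\max(0,\min(a',b'))$, which is the third model.

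Extend $u_0$ homogeneously to $z>0$, and to $z<0$ by $u_0(x,y,z)=u_0(x,-y,-z)$. Near the quarter $x>0>y$ of the equator, both definitions give $x+y-z$. Near the quarter $x,y>0$, both give $x-y+z$. The other two quarters are symmetric to these. So the equator is not a crease, and the eight rays join into four geodesic edges. One runs from $(s,1,1)$ through $(1,0,0)$ to $(s,-1,-1)$, another from $(-1,s,1)$ through $(0,1,0)$ to $(1,s,-1)$, and the other two are their images under $R^2$. Since $s>0$, all edges are shorter than $\pi$.

Near a vertex $V\in\Sp^2$ put
\[
w(X)=c_V\big(2\langle X,V\rangle-|X|\big)+L\langle X,n_V\rangle ,
\]
so that $W_w=-c_VI$. At the two poles take $c_V=c_0$ and $n_V=0$. At a trivalent vertex take $c_V=1$, and a tangent vector $n_V$ making an acute angle with all three edges. Choose first $c_0$ and then $L$ large. Then for every ordered pair of adjacent vertices,
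\[
\langle\nabla w(V),V'\rangle=c_V\langle V,V'\rangle+L\langle n_V,V'\rangle>c_{V'}=w(V').
\]
Here we use that the edges are shorter than $\pi$, and that those at the poles are shorter than $\pi/2$. These inequalities say that, on the chord $[V,V']$, the germs of $w$ at the two ends extend to a function with negative second derivative. This function is positive by concavity. Extend it smoothly to a neighborhood of the graph.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}(b) and (c).]
We first choose a smooth function $k\ge1$ on $(0,1]$ with
\begin{equation}\label{k}
\int_0^1k=\infty,\qquad\int_0^1\frac{k}{\ell(k)}<\infty .
\end{equation}
In case (b), add to $1$ a sequence of bumps of integral $1$ with disjoint supports accumulating at $0$. Take them nearly rectangular, with heights $t_j$ satisfying $\ell(t_j)\ge2^j$. In case (c) take
\[
k(d)=\frac1d\Big(1+\sum_{j=1}^\infty\frac{\delta_j}{d+\delta_j}\Big).
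\]
Then $\ell(k)\ge\ell(1/d)$, and $\int_0^1dd/(d\,\ell(1/d))<\infty$. By dominated convergence, \eqref{k} holds if $\delta_j\downarrow0$ fast enough.

For $|t|<1$ put $\varphi_0(t)=c\exp\big(-\int_{1-t^2}^1k\big)$, and let $\varphi_0=0$ for $|t|\geq1$. Define an even convex $C^1$ function $\varphi$ by $\varphi(0)=c$ and
\[
\varphi''(t)=-\varphi_0'(t)/t=2k(1-t^2)\,\varphi_0(t)\quad(|t|<1),\qquad\varphi''(t)=0\quad(|t|>1).
\]
Choose $c$ so that $\varphi'(1)=1$. Then $\varphi-t\varphi'=\varphi_0$, $\varphi\in W^{2,1}_{loc}$, and $\varphi(t)=|t|$ for $|t|\ge1$. In case (c), $\varphi_0$ is a constant multiple of $d\prod_jd/(d+\delta_j)$, with $d=1-t^2$. This product is holomorphic in $\operatorname{Re}d>0$ and is $O(|d|^N)$ there as $d\to0$, for every $N$. By the Cauchy estimates $\varphi\in C^\infty$.

For small $\varepsilon>0$ write $[g]=\varepsilon w\,\varphi(g/\varepsilon w)$. This equals $|g|$ where $|g|\ge\varepsilon w$. With $\tau=g/\varepsilon w$,
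\begin{equation}\label{hess}
D^2[g]=\frac{\varphi''(\tau)}{\varepsilon w}\,(dg-\varepsilon\tau\,dw)^2+\varphi'(\tau)D^2g+\varepsilon\varphi_0(\tau)D^2w .
\end{equation}
Define $u$ by replacing the three models of Lemma \ref{PL} by
\[
[a],\qquad[a]-[b],\qquad g+[g]\ \text{ with }\ g=a-\tfrac12[b] .
\]
The last two are used in fixed small discs about the vertices, where $W_w<0$, and the first along the edges. For small $\varepsilon$ the formulas agree on overlaps, and $u=u_0$ outside an $O(\varepsilon)$-neighborhood of the graph. So $u\in C^1\cap W^{2,1}$ is not linear, and $u\in C^\infty$ in case (c).

Let $\tau_1=a/\varepsilon w$ in the first two models, $\tau_1=g/\varepsilon w$ in the third, and $\tau_2=b/\varepsilon w$. By \eqref{hess}, in a chart,
\[
\pm D^2u=A_1\alpha^2-A_2\beta^2+\varepsilon(B_1-B_2)D^2w,\qquad A_i=\frac{c_i\varphi''(\tau_i)}{\varepsilon w},\quad B_i=c_i\varphi_0(\tau_i).
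\]
Here $c_1=1$, while $c_2$ equals $0$, $1$, $\frac12(1+\varphi'(\tau_1))$ in the three models. Also $\beta=db+O(\varepsilon)$, and $\alpha=da+O(\varepsilon)$ or, in the third model, $\alpha=da-\frac12\varphi'(\tau_2)db+O(\varepsilon)$. (Where $|\tau_i|>1$ we have $A_i=B_i=0$, and we drop the corresponding $O(\varepsilon)$ term.) Thus $\alpha$ and $\beta$ are uniformly independent. Since $k\ge1$, we have $B_i\le C\varepsilon A_i$.

By Lemma \ref{PL}(ii), $D^2w$ is uniformly negative on $\ker\alpha$, and also on $\ker\beta$ wherever $B_2\ne0$. Evaluate $\pm D^2u$ on unit vectors in $\ker\beta$ and in $\ker\alpha$. For small $\varepsilon$, we find that its eigenvalues satisfy
\[
\lambda_+\ge c(A_1+\varepsilon B_2),\qquad\lambda_-\le-c(A_2+\varepsilon B_1),\qquad|\lambda_\pm|\le C(A_1+A_2).
\]
Now fix $\varepsilon$. Almost everywhere, either $D^2u=0$, or the eigenvalues have opposite signs and the ratio of their moduli, in either order, is at most
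\[
K=C\max\big\{1,\ k(1-\tau_1^2),\ k(1-\tau_2^2)\big\}.
\]
Here the term with $\tau_i$ is omitted if $|\tau_i|\ge1$ or if $\tau_i$ does not occur in the model. The differentials $d\tau_1=\alpha/\varepsilon w$ and $d\tau_2=\beta/\varepsilon w$ do not vanish where $|\tau_i|\le1$. So \eqref{k} and the coarea formula give $K/\ell(K)\in L^1(\Sp^2)$.

In case (c), take $u^1=M+u$ and $u^2=M$ with a large constant $M$.

In case (b), \eqref{hess} shows that each smoothed model is a difference of two semiconvex functions in $C^1\cap W^{2,1}$; in the last two models the subtracted function is $[b]$. Patch these with a partition of unity, and add a large constant to both parts. This gives $u=u^1-u^2$ with support functions $u^l\in C^1\cap W^{2,1}$, which are smooth off the $C^1$ curves $\tau_i=\pm1$. Along each of these curves one $\tau_i$ is constant, and the other, where it lies in $[-1,1]$, is a regular parameter. As $\varphi'$ and $\varphi_0$ are absolutely continuous, so is $\nabla u^l$ along the curve. Its image therefore has zero area, and both surface area measures are nonsingular.
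\end{proof}

\bigskip

Finally we pass to higher dimensions. We shall deform the sphere into a rounded product of two balls. An eigenvalue of the linearized operator changes sign on the way, and a standard bifurcation argument applies.

\begin{proof}[\bf Proof of Theorem \ref{higher}.]
Write $n=p+q+1$ with $p,q\ge1$, and write points of $\Sp^n$ as $(\omega_1\cos\theta,\omega_2\sin\theta)$, with $\omega_1\in\Sp^p$, $\omega_2\in\Sp^q$ and $0\le\theta\le\pi/2$. We work with functions invariant under $O(p+1)\times O(q+1)$. The smooth ones are the smooth functions of $\theta$ that are even about $0$ and $\pi/2$. For such a function $\sigma$, put
\[
x_\sigma=\int_\theta^{\pi/2}\sigma(t)\sin t\,dt,\qquad y_\sigma=\int_0^\theta\sigma(t)\cos t\,dt,\qquad h_\sigma=x_\sigma\cos\theta+y_\sigma\sin\theta .
\]
The eigenvalues of $W_{h_\sigma}$ are $\sigma$, $x_\sigma/\cos\theta$ and $y_\sigma/\sin\theta$, with multiplicities $1,p,q$.

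If $W_h>0$, the mean curvature is $\mathcal H(h)=\operatorname{tr}W_h^{-1}$. Let $\kappa_1,\kappa_2,\kappa_3$ be the principal curvatures, in the above order. On invariant functions,
\begin{align*}
L_hv:=-d\mathcal H(h)v&=\kappa_1^2(v''+v)+p\kappa_2^2(v-v'\tan\theta)+q\kappa_3^2(v+v'\cot\theta)\\
&=\kappa_1^2(\Delta v+\beta v')+(\kappa_1^2+p\kappa_2^2+q\kappa_3^2)v,
\end{align*}
where $\beta=q(\kappa_3^2/\kappa_1^2-1)\cot\theta-p(\kappa_2^2/\kappa_1^2-1)\tan\theta$. Since $\kappa_3=\kappa_1$ at $0$ and $\kappa_2=\kappa_1$ at $\pi/2$, the function $\beta$ is smooth and odd about both ends. So $L_h$ is self-adjoint on invariant functions for the smooth positive weight $\kappa_1^{-2}\exp\int\beta$. Its eigenvalues $\mu_1(h)>\mu_2(h)>\cdots$ are simple, because the Wronskian of two eigenfunctions with the same eigenvalue vanishes. They depend continuously on $h$. For the unit sphere, $L_1=\Delta+n$ and $\mu_2(1)=-n-2<0$.

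We construct $h$ with $\mu_2(h)>0$. Let $\chi\ge0$ be smooth, even, supported in $(-1,1)$, and equal to $1$ on $[-\frac12,\frac12]$. Let $\chi_\varepsilon$ be the multiple of $\chi(\theta/\varepsilon)$ with $\int_0^{\pi/2}\chi_\varepsilon\cos\theta\,d\theta=1$, and let $\chi^*_\varepsilon(\theta)=\chi_\varepsilon(\pi/2-\theta)$. Put
\[
\lambda=\tfrac14+a\chi_\varepsilon^*+b\chi_\varepsilon,\qquad\sigma=\chi^*_{\varepsilon/2}-\chi_{\varepsilon/2},\qquad a=\sqrt p-\tfrac1{4\sqrt2},\quad b=\sqrt q-\tfrac1{4\sqrt2}.
\]
For $h=h_\lambda$ and $v=h_\sigma$ we have $W_h>0$ and
\[
L_hv=\frac\sigma{\lambda^2}+\frac{p\,x_\sigma\cos\theta}{x_\lambda^2}+\frac{q\,y_\sigma\sin\theta}{y_\lambda^2}.
\]
On $[\varepsilon,\pi/2-\varepsilon]$ this gives $v=\cos\theta-\sin\theta$ and
\[
L_hv=\frac{p\cos\theta}{(a+\frac14\cos\theta)^2}-\frac{q\sin\theta}{(b+\frac14\sin\theta)^2}.
\]
Both are strictly decreasing, as $a,b>\frac14$, and both vanish at $\pi/4$.

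On $[0,\varepsilon]$ we have $|\sigma|\le C/\varepsilon$, and $\lambda\ge c/\varepsilon$ on the support of $\sigma$. Also $|y_\sigma|\le C\theta/\varepsilon$ and $y_\lambda\ge c\theta/\varepsilon$. So the first and third terms of $L_hv$ are $O(\varepsilon)$. The second is $p(a+\frac14)^{-2}+O(\varepsilon)$, and $v=1+O(\varepsilon)$. Thus $v$ and $L_hv$ are positive on $[0,\varepsilon]$ for small $\varepsilon$. In the same way, both are negative on $[\pi/2-\varepsilon,\pi/2]$.

Hence $vL_hv>0$ for $\theta\ne\pi/4$. The quadratic form of $L_h$ is therefore positive definite on the span of $v_+$ and $v_-$, and $\mu_2(h)>0$ by the min-max principle. After a small invariant perturbation, we may assume that $h$ is real analytic.

For $0\le s\le1$ let $h^s=(1-s)+sh$. Let $\phi_s$ be an eigenfunction for $\mu_2(h^s)$, continuous in $s$, with $\int_{\Sp^n}\phi_s^2=1$. Consider the equations
\[
\frac{\mathcal H(h^s)-\mathcal H(h^s+\delta f)}{\delta}=\mu f,\qquad\int_{\Sp^n}f\phi_s=1,
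\]
for an invariant $f\in C^{2,1/2}(\Sp^n)$ and $\mu\in\R$. At $\delta=0$ the left side of the first equation is read as $L_{h^s}f$, and $(\phi_s,\mu_2(h^s))$ is a solution. The linearization in $(f,\mu)$ at this solution is invertible, because the eigenvalue is simple. The implicit function theorem gives solutions $(f,\mu)(s,\delta)$, continuous for $0\le s\le1$ and $|\delta|$ small.

Fix a small $\delta>0$. Then $\mu(0,\delta)<0<\mu(1,\delta)$, so $\mu(s,\delta)=0$ for some $s$. For this $s$, we have $\mathcal H(h^s+\delta f)=\mathcal H(h^s)$ and $W_{h^s+\delta f}>0$. By elliptic regularity $f$ is real analytic. It is invariant and nonzero, hence not linear. So the two hypersurfaces are not translates.
\end{proof}

\bigskip

\begin{rem}
Corollary \ref{W22} and Theorem \ref{sharp}(c) answer the question of \cite[Remark 8]{GWZ} for integrability conditions given by gauges, both for $W^{2,2}$ and for smooth solutions. As in that question, the coefficients in Theorem \ref{sharp} depend on $x$. We have not shown that the conditions of Theorem \ref{main} remain optimal when $F$ depends on the principal radii alone. It would also be interesting to know for which $1<k<n$ Theorem \ref{higher} holds with the $k$-th mean curvature in place of the first.
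\end{rem}

\begin{thebibliography}{99}

\bibitem{Al39} A. D. Alexandrov, \emph{Sur les th\'eor\`emes d'unicit\'e pour les surfaces ferm\'ees}, C. R. (Dokl.) Acad. Sci. URSS \textbf{22} (1939), 99--102.

\bibitem{Al56} A. D. Alexandrov, \emph{Uniqueness theorems for surfaces in the large I}, Vestnik Leningrad Univ. \textbf{11} (1956), 5--17.

\bibitem{CM} C. Cabezas-Moreno, \emph{On a question by Firey concerning uniqueness}, arXiv:2609.10238.

\bibitem{GM} J. A. G\'alvez and P. Mira, \emph{Linearity of homogeneous solutions to degenerate elliptic equations in dimension three}, arXiv:2111.09232.

\bibitem{GLZ} J. Ge, M. Lai and Y. Zhu, \emph{Saddle Codazzi tensor on spheres and hemisphere rigidity}, arXiv:2610.25035.

\bibitem{GG} B. Guan and P. Guan, \emph{Convex hypersurfaces of prescribed curvatures}, Ann. of Math. \textbf{156} (2002), 655--673.

\bibitem{GWZ} P. Guan, Z. Wang and X. Zhang, \emph{A proof of Alexandrov's uniqueness theorem for convex surfaces in $\R^3$}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 329--336.

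\bibitem{HNY} Q. Han, N. Nadirashvili and Y. Yuan, \emph{Linearity of homogeneous order one solutions to elliptic equations in dimension three}, Comm. Pure Appl. Math. \textbf{56} (2003), 425--432.

\bibitem{HK} S. Hencl and P. Koskela, \emph{Mappings of finite distortion: discreteness and openness for quasi-light mappings}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 331--342.

\bibitem{HKb} S. Hencl and P. Koskela, \emph{Lectures on mappings of finite distortion}, Lecture Notes in Math. 2096, Springer, 2014.

\bibitem{IS} T. Iwaniec and V. \v Sver\'ak, \emph{On mappings with integrable dilatation}, Proc. Amer. Math. Soc. \textbf{118} (1993), 181--188.

\bibitem{KKMOZ} J. Kauhanen, P. Koskela, J. Mal\'y, J. Onninen and X. Zhong, \emph{Mappings of finite distortion: sharp Orlicz-conditions}, Rev. Mat. Iberoam. \textbf{19} (2003), 857--872.

\bibitem{MV} J. Manfredi and E. Villamor, \emph{An extension of Reshetnyak's theorem}, Indiana Univ. Math. J. \textbf{47} (1998), 1131--1145.

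\bibitem{MM} Y. Martinez-Maure, \emph{Contre-exemple \`a une caract\'erisation conjectur\'ee de la sph\`ere}, C. R. Acad. Sci. Paris S\'er. I Math. \textbf{332} (2001), 41--44.

\bibitem{Pa} G. Panina, \emph{New counterexamples to A. D. Alexandrov's hypothesis}, Adv. Geom. \textbf{5} (2005), 301--317.

\bibitem{Zi} W. P. Ziemer, \emph{Weakly differentiable functions}, Graduate Texts in Math. 120, Springer, 1989.

\end{thebibliography}

\end{document}
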